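\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{Critical Voltage and Negative Differential Capacitance\\
of the Mixed State of Charge Density Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transverse electric field $D$ drives topological dislocations into an
incommensurate charge density wave. We bound the equilibrium free energy of
this mixed state in a slab of weakly coupled chains, allowing straight
dislocations of any number, sign and position. At low temperature they enter a
thick slab at the voltage $V_*=\pi\gamma\hbar\omega_p/2e$, where $\gamma$ is the
anisotropy and $\omega_p$ the plasma frequency. Dilute quasi-particles lower
this voltage by at most 14\%. Over a wide range of higher fields, the
field-averaged voltage lies between $0.477V_*$ and $0.618V_*$, so the voltage
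must fall as the field rises. In this range the width of the mixed state is of
order $V_*/D$. Thomas-Fermi screening is recovered only at much higher fields.
\end{abstract}
\maketitle

An incommensurate charge density wave (CDW) can change the total charge of a
chain only by changing the number of its periods \cite{Gruner}. In a sample with
three-dimensional order, the condensate therefore needs topological dislocations
(TD's) to screen a field perpendicular to the chains. Brazovskii and Matveenko
showed that unscreened Coulomb forces make the energy of a TD linear in its
depth, and that a periodic array of TD's appears next to a metal contact above a
critical voltage \cite{BM,BK}. Hayashi and Yoshioka \cite{HY} identified the
field-induced state as the analog of the mixed state of a superconductor. They
estimated its lower critical field $D_{c1}$ from a single TD with an infrared
cut-off. Treating dense TD's as a continuum, they found that the width of the
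mixed state is the Thomas-Fermi length $\lambda_{TF}$. Melikidze \cite{Melikidze}
objected that this width is smaller than the distance between TD's, and proposed
a heuristic screening law whose width scales as $D^{-1/2}$. The entry of TD's
into junctions has also been simulated \cite{junction}. These works treat a
single TD, an assumed pattern, a continuum, or particular numerical solutions.
In this Letter, we obtain results that hold for the minimum over all
arrangements of straight TD's.

Our tool is an inequality which expresses the quantization of the topological
charge. It yields three results. First, in a thick slab of width $W$ without
quasi-particles, $D_{c1}W$ equals
\begin{equation}
V_*=\frac{\pi}{2}\,\gamma\sqrt{f_s}\,\frac{\hbar\omega_p}{e},
\label{Vstar}
\end{equation}
where the condensate fraction $f_s$ tends to 1 at low temperature. This is
$2\pi$ times the estimate of Ref.~\cite{HY}. With dilute quasi-particles, the
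critical voltage stays between $\sqrt3V_*/2$ and $V_*$. Second, between the
dilute and the dense limit there is a wide regime in which the free energy is
of order $D$ rather than $D^2$. We determine its coefficient to within
$\pm13\%$, which suffices to show that the voltage is not a monotonic function
of $D$. Third, the width of the mixed state in this regime is of order $V_*/D$,
in contrast to both Refs.~\cite{HY} and \cite{Melikidze}. We also show that the
continuum theory becomes exact as $D\to\infty$.

We begin by specifying the model. The chains run along $x$, the field is
applied along $y$, and nothing depends on $z$. When the scalar potential is
eliminated from the free energy of Ref.~\cite{HY}, one is left with the density
\begin{equation}
\frac K2\left[(\partial_x\theta)^2+\gamma^2(\partial_y\theta)^2\right]
+\frac{{\bf E}^2}{8\pi}+2\pi\lambda_0^2\rho_n^2,
\qquad \nabla\cdot{\bf E}=4\pi(\rho_n-eJ\partial_x\theta),
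\end{equation}
which is to be minimized over the phase $\theta$ and the quasi-particle charge
$\rho_n$. Here $K=N_\bot\hbar v_Ff_s/2\pi$, $J=N_\bot f_s/\pi$,
$\lambda_0=\lambda_{TF}/\sqrt{1-f_s}$, $\lambda_{TF}=v_F/\omega_p$ and
$\omega_p^2=8N_\bot e^2v_F/\hbar$, with $N_\bot$ the number of chains per unit
area.

We keep the chains discrete, as in Ref.~\cite{HY2}, so that no core cut-off is
needed. The slab consists of an even number $N$ of layers with spacing $d$, and
$W=Nd$. The inter-layer energy is taken to be quadratic in the phase difference
modulo $2\pi$; a cosine coupling is treated later. We work to leading order in
$\gamma\ll1$ and with remote electrodes. All variations along $x$ are then slow,
so that $E_x$ drops out and the field on both faces equals the applied field
$D$. These assumptions define the model, and no further ones are made.

Let $l=\lambda_{TF}/(d\sqrt{f_s})$ and $\kappa=d/\lambda_0$. We measure $y$ in
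units of $d$, $x$ in units of $d/\gamma l$, fields in units of
$\gamma\sqrt{4\pi K}/d$, and energy densities in units of $K\gamma^2/d^2$. In
these units $V_*=\pi$, and the free energy per unit length in $z$ is
\begin{gather}
F=\frac12\int dx\Bigl[\sum_{j=1}^{N}\bigl(l^2\theta_j'^2+\kappa^{-2}\nu_j^2\bigr)
+\sum_{j=1}^{N-1}\bigl(u_j^2+E_j^2\bigr)\Bigr],\label{F}\\
E_{j-1}-E_j=\theta_j'+\nu_j,\qquad E_0=E_N=D,\qquad
u_j=\theta_{j+1}-\theta_j+2\pi I_j .\nonumber
\end{gather}
The prime denotes $\partial_x$. The quasi-particle density is $\nu_j$, and it
vanishes if $\kappa=0$. The field $E_j$ and the shear $u_j$ belong to the gap
between layers $j$ and $j+1$. The function $I_j(x)$ is integer valued, and its
jumps are the TD's. If the $\alpha$-th TD has position $(x_\alpha,j_\alpha)$
and charge $q_\alpha\in\mathbb Z$, the density of topological charge is
$n_j=2\pi I_j'=2\pi\sum_\alpha q_\alpha\delta_{jj_\alpha}\delta(x-x_\alpha)$.

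We take $\theta'$, $\nu$, $u$ and $n$ to have an arbitrary period $L$, and
define $f(D)$ as the infimum of $F/L$ over all $L$ and all configurations. The
voltage across the slab is $V=df/dD$. We assume $D>0$.

Next we eliminate everything except the TD's. Let $\langle\cdot,\cdot\rangle$
be the scalar product of vectors indexed by the gaps, let $\one=(1,\dots,1)$,
and let $(Sv)_j=2v_j-v_{j+1}-v_{j-1}$ with $v_0=v_N=0$. The eigenvalues of $S$
are $s_a=4\sin^2(\pi a/2N)$, $a=1,\dots,N-1$, with eigenvectors
$\sqrt{2/N}\sin(\pi aj/N)$. All the matrices that we compare below are functions
of $S$, and hence commute.

Put $w_j=\theta_j'-\theta_{j+1}'$ and $\sigma_j=\nu_j-\nu_{j+1}$. Gauss' law
gives $E=D\one-S^{-1}(w+\sigma)$. The averages of $\theta'$ and $\nu$ over the
layers decouple and vanish at the minimum, so that
$\sum\theta_j'^2=\langle w,S^{-1}w\rangle$ and
$\sum\nu_j^2=\langle\sigma,S^{-1}\sigma\rangle$. Minimization over $\sigma$
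turns the bracket in Eq.~(\ref{F}) into
\begin{equation}
|u|^2+l^2\langle w,S^{-1}w\rangle
+\langle D\one-S^{-1}w,\,Z(D\one-S^{-1}w)\rangle,
\qquad Z=\frac{S}{S+\kappa^2}.
\end{equation}
We substitute $w=n-u'$ and minimize over each Fourier component of $u$. With
$n_k=L^{-1}\int_0^L n\,e^{-ikx}dx$, the result is
\begin{gather}
\frac FL=f_0-D\langle p,n_0\rangle
+\frac12\sum_{k\in2\pi\mathbb Z/L}\langle n_k,(k^2+\Omega^2)^{-1}n_k\rangle,
\label{Feff}\\
f_0=\frac{D^2}2\langle\one,Z\one\rangle,\qquad p=(S+\kappa^2)^{-1}\one,\qquad
\Omega^{-2}=\frac{1}{S(S+\kappa^2)}+\frac{l^2}{S}.\nonumber
\end{gather}
Here $f_0$ is the free energy without TD's. Equation (\ref{Feff}) is the slab
version of the effective free energy of Ref.~\cite{HY}. In terms of the
polarization $P=S^{-1}n_0$, its first two terms and its $k=0$ term add up to
\begin{equation}
\tfrac12\langle D\one-P,Z(D\one-P)\rangle+\tfrac12l^2\langle P,SP\rangle .
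\label{zero}
\end{equation}
The continuum theory keeps only this part.

The terms with $k\ne0$ cannot be made small, because the charges are integers.
To quantify this, we introduce a free parameter $\mu\ge0$ and set
\begin{equation}
m=2\sinh\frac\mu2,\qquad M=2\sinh\mu,\qquad b=\sinh\mu\,\coth\mu N,\qquad
A=S+m^2 .
\end{equation}
The diagonal elements of $(2A)^{-1}$ are
\begin{equation}
g_j=\frac{\sinh\mu j\,\sinh\mu(N-j)}{2\sinh\mu\,\sinh\mu N}
=\frac{\cosh\mu N-\cosh\mu(N-2j)}{4\sinh\mu\,\sinh\mu N}.
\label{g}
\end{equation}
The second form shows that $g$ is concave in $j$ and that
$g=b\,(S+M^2)^{-1}\one$. At $\mu=0$ we have $b=1/N$ and $g_j=j(N-j)/2N$. We
claim that every finite set of TD's obeys
\begin{equation}
\sum_{\alpha,\beta}q_\alpha q_\beta
\left[\frac{e^{-A|x_\alpha-x_\beta|}}{2A}\right]_{j_\alpha j_\beta}
\ \ge\ \Bigl|\sum_\alpha q_\alpha g_{j_\alpha}\Bigr| .
\label{key}
\end{equation}
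This limits the energy that TD's of opposite sign can gain by attracting each
other. Inequalities of this form are called hypermetric and are known to hold
for distances on trees \cite{DL}. We obtain suitable trees from the standard
construction of coalescing random walks \cite{Liggett}; the metric of such trees
is also used in Ref.~\cite{CH}.

To prove Eq.~(\ref{key}), regard $x$ as a time. Attach to every gap three
independent Poisson clocks with rates $1$, $1$ and $m^2$. When one of them
rings, all walkers in that gap step up, step down, or are removed, respectively.
Walkers that reach $j=0$ or $N$ are also removed. Walker $\alpha$ is born in gap
$j_\alpha$ at time $x_\alpha$. Each walker has the generator $-A$. Two walkers
move independently until they meet, and together afterwards. Give gap $j$ the
weight $\eta_j=(Ag)_j$. This weight is nonnegative, since $g$ is nonnegative and
concave and vanishes at $j=0,N$.

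For two walkers born simultaneously in gaps $j$ and $j'$, let $H_{jj'}$ be the
expected time integral of $\eta$ along the common part of their paths. Then
$H_{jj}=(A^{-1}\eta)_j=g_j$, while for $j\ne j'$ the backward equation reads
$(AH+HA)_{jj'}=0$. By the maximum principle these equations have only one
solution. The matrix $(2A)^{-1}$ satisfies them, so $H=(2A)^{-1}$. If the birth
times differ, the earlier walker is first propagated by
$e^{-A|x_\alpha-x_\beta|}$. The matrix element in Eq.~(\ref{key}) is thus the
expected weight of the path shared by $\alpha$ and $\beta$. Now let $Q_j(x)$ be
the total charge of the walkers in gap $j$ at time $x$. The two sums in
Eq.~(\ref{key}) are the expectation values of
\begin{equation}
\int dx\sum_j\eta_jQ_j(x)^2\qquad\text{and}\qquad\int dx\sum_j\eta_jQ_j(x).
\end{equation}
Since $Q^2\ge|Q|$ for every integer $Q$, Eq.~(\ref{key}) follows.

For a periodic configuration, we apply Eq.~(\ref{key}) to many periods and divide
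by their total length. End effects vanish, since the kernel decays
exponentially. Rescaling $x$ by any factor $c>0$, we obtain
\begin{equation}
\frac12\sum_k\langle n_k,(k^2+c^2A^2)^{-1}n_k\rangle
\ \ge\ \frac{\pi}{c}\,|\langle g,n_0\rangle| .
\label{keyk}
\end{equation}

We first apply this to the lower critical field, defined as the largest $D$ for
which $f=f_0$. According to Eq.~(\ref{Feff}), an isolated TD in gap $j$ changes
$F$ by $\pi^2(\Omega^{-1})_{jj}-2\pi Dp_j$. Since
$\Omega^{-1}\le S^{-1}+lS^{-1/2}$, we have
\begin{equation}
D_{c1}\le\frac{\pi}{2p_j}\left[(S^{-1})_{jj}+l\,(S^{-1/2})_{jj}\right]
\quad\text{for every } j.
\label{single}
\end{equation}
Here $(S^{-1})_{jj}=j(N-j)/N$. The element $(S^{-1/2})_{jj}$ is at most
$\sqrt j$ by the Schwarz inequality, and at most $1+\ln N$ because
$\sqrt{s_a}\ge2a/N$.

Without quasi-particles ($\kappa=0$), we have $\Omega\le S$ and
$p_j=j(N-j)/2$. Equation (\ref{keyk}) with $\mu=0$ and $c=1$ then gives
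$F/L-f_0\ge(\pi/N-D)|\langle p,n_0\rangle|$ for every configuration. Together
with Eq.~(\ref{single}) at $j=N/2$, this yields, in physical units,
\begin{equation}
1\ \le\ \frac{D_{c1}W}{V_*}\ \le\
1+\frac{4\lambda_{TF}}{W}\Bigl(1+\ln\frac Wd\Bigr).
\label{Dc1}
\end{equation}
The critical voltage of a thick slab is therefore exactly $V_*$.

For $\kappa>0$ we choose $M=\kappa$, so that $g=bp$. Let
$r=M^2/m^2=4\cosh^2(\mu/2)$. The maximum of $z(z+r)/(z+1)^2$ over $z\ge0$ is
$c^2=r^2/[4(r-1)]$. Hence $\Omega^2\le S(S+M^2)\le c^2A^2$, and
Eqs.~(\ref{keyk}) and (\ref{single}) give
\begin{equation}
\frac{2\sqrt{r-1}}{r}\ \le\ \frac{D_{c1}}{\pi b}\ \le\
\min_j\frac{j+l\sqrt j}{2g_j}.
\label{Dc1T}
\end{equation}
This holds at every temperature. Both bounds stay finite as $W\to\infty$. The
factor $\ln W$ of Refs.~\cite{HY,Melikidze} belongs to a TD deep in the bulk
and does not enter the threshold.

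Now let $\kappa\to0$ and $N\to\infty$ at fixed $l$, with $\kappa N=W/\lambda_0$
arbitrary. Then $r\to4$. Also $2g_j\to j$ for each fixed $j$, and $j$ may
afterwards be taken large. Below the threshold the voltage is
$D\langle\one,Z\one\rangle=(D/b)\sinh\mu(N-1)/\sinh\mu N\simeq D/b$. The
critical voltage $V_{c1}$ thus obeys
\begin{equation}
\frac{\sqrt3}{2}V_*\lesssim V_{c1}\lesssim V_*,\qquad
D_{c1}\simeq\frac{V_{c1}}{2\lambda_0}\coth\frac{W}{2\lambda_0}.
\label{Vc1T}
\end{equation}
Here and below, $\lesssim$ and $\simeq$ denote relations that hold up to a
factor tending to 1 in the stated limit.

We turn to fields far above $D_{c1}$ but far below $V_*/d$. In reduced units
this intermediate regime is the limit
\begin{equation}
D\to0,\qquad ND\to\infty,\qquad \kappa/D\to0,\qquad l\ \text{fixed}.
\label{regime}
\end{equation}
We shall show that the field-averaged voltage
$\bar V=D^{-1}\int_0^DV\,dD'=f/D$ satisfies
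\begin{equation}
0.477<\frac{64\sqrt2+3}{196}\ \lesssim\ \frac{\bar V}{V_*}\ \lesssim\
\frac{1.94}{\pi}<0.618 .
\label{main}
\end{equation}

For the lower bound, we keep the $k=0$ part and bound the rest by self-energies,
in the spirit of Onsager's argument for Coulomb systems \cite{Onsager}. If
$2m^2\ge\kappa^2$, then $\Omega\le A$. In the terms of Eq.~(\ref{Feff}) with
$k\ne0$ we replace $\Omega$ by $A$, add and subtract the missing term
$\frac12|A^{-1}n_0|^2$, and use Eq.~(\ref{keyk}). We also drop the last term of
Eq.~(\ref{zero}). With $X=S/(S+M^2)$ and $Y=S/(S+m^2)$, every configuration
obeys
\begin{equation}
\frac FL\ \ge\ \frac12\langle D\one-P,Z(D\one-P)\rangle
+\pi b\,\langle X\one,P\rangle-\frac12|YP|^2 .
\label{master}
\end{equation}
We choose $\mu$ such that $\pi b=D$. In the limit (\ref{regime}) this means
$m\simeq D/\pi$, $mN\to\infty$, $r\to4$ and $\delta\equiv\kappa^2/m^2\to0$.
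Since $Z>Y^2$, the right side of Eq.~(\ref{master}) can be minimized over all
real $P$. This gives $f\ge\frac12D^2\langle\one,R(S/m^2)\one\rangle$ with
$R=Z-(Z-X)^2/(Z-Y^2)$, that is,
\begin{equation}
R(z)=z\,\frac{(2-\delta)z^2+(1+4r-r^2-2\delta)z+2r-\delta}
{(z+r)^2\,[(2-\delta)z+1]} .
\end{equation}
For any continuous function with $|\phi(z)|\le Cz/(1+z)$, the eigenvector
expansion becomes a Riemann sum in $t=\pi a/Nm$:
\begin{equation}
\langle\one,\phi(S/m^2)\one\rangle
=\frac2N\sum_{a\ \rm odd}\cot^2\!\Bigl(\frac{\pi a}{2N}\Bigr)\,
\phi\Bigl(\frac{s_a}{m^2}\Bigr)
\simeq\frac4{\pi m}\int_0^\infty\frac{\phi(t^2)}{t^2}\,dt .
\label{riemann}
\end{equation}
The convergence is dominated by a multiple of $1/(1+t^2)$. The function $R$
obeys the required bound uniformly near $r=4$, $\delta=0$, and at that point
\begin{equation}
\frac{R(z)}z=\frac{2z^2+z+8}{(z+4)^2(2z+1)}
=\frac{32/49}{2z+1}+\frac{33/49}{z+4}-\frac{36/7}{(z+4)^2}.
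\end{equation}
With $z=t^2$, the integral of this expression is $\pi(64\sqrt2+3)/392$. The
lower bound in Eq.~(\ref{main}) follows.

For the upper bound we use a periodic row of TD's, the structure considered in
Ref.~\cite{BM}, near each face. Let $h$ be the integer nearest to $3/(2D)$. We
place unit TD's with spacing $L=2\pi h/D$ in the gaps $h$ and $N-h$. Then
$P_j=D\min(j,h,N-j)/h$, and Eq.~(\ref{zero}) is at most
$D^2h/3+l^2D^2/h\simeq D/2$. In the terms with $k\neq0$, the interaction of the
two rows vanishes on average over their relative shift, so it is nonpositive for
some shift. What remains is $(D/h)^2\sum_{k\ne0}G_k$, where $k$ runs over the
multiples of $D/h$ and
\begin{equation}
G_k=[(k^2+\Omega^2)^{-1}]_{hh}
\simeq\frac2\pi\int_0^\infty\frac{\sin^2(qh)\,dq}{k^2+q^4}
=\frac{1-\psi(h\sqrt{2|k|})}{(2|k|)^{3/2}},
\end{equation}
with $\psi(t)=e^{-t}(\cos t+\sin t)$. The limit may be taken term by term,
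because $\Omega^2\ge S^2/[1+l^2(4+\kappa^2)]$ implies $G_k\le C|k|^{-3/2}$
uniformly. Therefore
\begin{equation}
\frac fD\ \lesssim\ \frac12+\frac1{\sqrt3}
\Bigl[\zeta(3/2)-\sum_{a=1}^\infty a^{-3/2}\,\psi(\sqrt{3a})\Bigr].
\label{upper}
\end{equation}
The first six terms of the sum are $0.1462$, $-0.0040$, $-0.0081$, $-0.0050$,
$-0.0026$ and $-0.0013$. The modulus of the remainder is less than
$\sqrt2\int_6^\infty t^{-3/2}e^{-\sqrt{3t}}dt<0.004$, so the sum exceeds $0.12$.
Since $\zeta(3/2)<2.6124$, the right side of Eq.~(\ref{upper}) is less than
$1.94$. This completes the proof of Eq.~(\ref{main}).

Equations (\ref{Vc1T}) and (\ref{main}) show that $V(D)$ is not monotonic. The
voltage reaches at least $0.866V_*$ at $D_{c1}$, but its average over the much
longer interval from $D_{c1}$ to $D$ is below $0.618V_*$. It must therefore
decrease somewhere in that interval, either continuously or by jumps. In this
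sense the slab has a negative differential capacitance.

The same inequality determines the width of the mixed state. We take $\kappa=0$,
so that $\bar E=D\one-P$ is the field averaged along the chains, and define the
width as $\ell=|\bar E|^2/D^2$. In the continuum, a field decaying as
$e^{-y/\lambda}$ from each face has $\ell=\lambda$. Consider any configuration
with $F/L\le0.618\,\pi D$. By Eq.~(\ref{main}), this includes all those
sufficiently close to the minimum. From $F/L\ge\frac12|\bar E|^2$ we obtain
$\ell D/\pi\le1.236$.

For the opposite bound we use Eq.~(\ref{master}) with $\pi b=2D$, so that
$m\simeq2D/\pi$. Substituting $P=D\one-\bar E$ and using
$|Y\bar E|\le|\bar E|$, we find
\begin{equation}
\frac FL\ \ge\ 2D^2\langle\one,X\one\rangle-\frac{D^2}2|Y\one|^2
-D\,\langle(2X-Y^2)\one,\bar E\rangle .
\end{equation}
Equation (\ref{riemann}) gives
$\langle\one,X\one\rangle\simeq|Y\one|^2\simeq1/m$ and
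$|(2X-Y^2)\one|^2\simeq29/(72m)$. The Schwarz inequality then yields
\begin{equation}
0.618\ \ge\ \frac34-\Bigl(\frac{29}{144}\,\frac{\ell D}{\pi}\Bigr)^{1/2}-o(1),
\end{equation}
or $\ell D/\pi\gtrsim0.086$. In physical units, we conclude that in the limit
(\ref{regime})
\begin{equation}
0.08\,\frac{V_*}{D}\ <\ \ell\ <\ 1.24\,\frac{V_*}{D}.
\label{width}
\end{equation}
The mixed state is thus much wider than $\lambda_{TF}$ in the intermediate
regime, and it shrinks as $1/D$.

It remains to connect these results with the dense limit. Dropping all terms
with $k\ne0$ from Eq.~(\ref{Feff}) and minimizing over $n_0$, we obtain the lower
bound $f_{TF}=\frac12D^2\langle\one,X\one\rangle$, where now
$M^2=\kappa^2+l^{-2}=d^2/\lambda_{TF}^2$. This is the Thomas-Fermi result of
Ref.~\cite{HY}. The minimizing density,
$(n_0)_j=Dl^{-2}\cosh\mu(N-2j)/\cosh\mu N$, is positive and decays exponentially
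away from the faces. We realize it by an equally spaced row in each gap,
approximating the spacings by commensurate ones, and average over independent
shifts of the rows. Bounding each sum over $k\ne0$ by an integral, we find an
excess energy of at most $\frac\pi2\sum_j(n_0)_j(\Omega^{-1})_{jj}$. Since
$(\Omega^{-1})_{jj}\le(1+l)\min(j,N-j)$, it follows that
\begin{equation}
f_{TF}\ \le\ f\ \le\ f_{TF}+CD,
\end{equation}
where $C$ depends only on $l$ and $\kappa$. As $f_{TF}\propto D^2$, the
continuum theory is asymptotically exact for $D\to\infty$. In the regime
(\ref{regime}), by contrast, $f_{TF}\le D^2/M$ is a vanishing fraction of $f$.

The fall of the voltage also occurs if the coupling $u^2/2$ is replaced by
$1-\cos u$. For $|u|\le\pi$ we have $(2/\pi)^2u^2/2\le1-\cos u\le u^2/2$. The
free energy of the cosine model therefore lies between those of our model with
anisotropies $2\gamma/\pi$ and $\gamma$, and all three agree when there is no
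shear. Hence the upper bounds on $V_{c1}$ and $\bar V$ remain valid, and the
lower bounds are multiplied by $2/\pi$. For a thick slab with $\kappa=0$ this
gives $V_{c1}>0.636V_*$, which still exceeds $0.618V_*$.

We now consider how these results could be tested. If the electrodes are
separated from the slab by vacuum gaps of total thickness $t_g\gg W$, the
differential capacitance per area is $1/[4\pi(t_g+dV/dD)]$. Where $dV/dD$ is
negative and the circuit is stable, it exceeds the value for a perfectly
conducting slab. The crossover from insulating to metallic response proposed in
Ref.~\cite{HY} should therefore show an overshoot, or jumps of the charge.

With the parameters used in Ref.~\cite{HY} for K$_{0.3}$MoO$_3$,
Eq.~(\ref{Vstar}) gives $V_*\approx\gamma\times4.3$~V. For $W=1\ \mu$m and
$d\approx1$~nm, the fields $V_*/W$ and $V_*/d$ are three decades apart. At
$\gamma=0.1$ and $D=10^7$~V/m, the asymptotic bounds (\ref{width}) put the width
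between about 3 and 50~nm, whereas $\lambda_{TF}$ is below 0.1~nm. These numbers
omit the background permittivity $\epsilon$. A constant isotropic $\epsilon$ is
included by dividing $V_*$ by $\sqrt\epsilon$, multiplying $\lambda_{TF}$ and
$\lambda_0$ by $\sqrt\epsilon$, and replacing $D$ by $D/\epsilon$.

Several questions remain open. Equation (\ref{main}) bounds the averaged voltage
rather than $V$ at each field, and we have not shown that one row per face is
the optimal pattern. The amplitude of the order parameter is fixed in our model,
so the results say nothing about the upper critical field. Pinning, curved TD's
and a wave-number dependent permittivity \cite{Melikidze} are not included.

In conclusion, we have bounded the free energy of the mixed state over all
arrangements of straight TD's. The bounds fix the low-temperature critical
voltage of a thick slab exactly and confine it to a narrow interval when dilute
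quasi-particles are present. Between the dilute and dense limits, they establish
a regime governed by the discreteness of the TD's, in which the averaged voltage
lies well below its critical value and the width of the mixed state is of order
$V_*/D$.

\end{document}
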